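\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\ex{\mathrm{ex}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\begin{document}
\title{Intervals of Tur\'an exponents via subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ realizes the Tur\'an exponent $r$ if $\ex(n,H)=\Theta(n^r)$. Jiang and Qiu used subdivisions to realize $1+\frac{p}{kp+b}$ for $b\le k$. Every rational in $(1,2)$ is now known to be a Tur\'an exponent, but the exponents known to come from subdivisions form a nowhere dense set.

We show that subdivisions realize all rationals in whole intervals. For every $k\ge2$, every rational in $[1+\frac1k-\frac1{17k^2},1+\frac1k)$ is realized by a graph obtained from a bipartite graph by replacing each edge with a path of length $k$. For even $k$ this holds throughout $[1+\frac1{k+1},1+\frac1k)$. Moreover, every rational in $[2-\frac2{2\Delta-1},2-\frac1\Delta)$ is realized by the subdivision of a $\Delta$-uniform hypergraph. For these exponents, $k$ is as large and $\Delta$ as small as possible.
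\end{abstract}

\section{Introduction}
\subsection{Rational exponents and subdivisions}
The \emph{Tur\'an number} $\ex(n,H)$ is the maximum size of an $H$-free graph of order $n$. If $\ex(n,H)=\Theta(n^r)$, then $H$ \emph{realizes} $r$, and $r$ is a \emph{Tur\'an exponent}. Erd\H{o}s and Simonovits (see \cite{E}) conjectured that all rationals in $(1,2)$ are Tur\'an exponents. Bukh and Conlon \cite{BC} proved the version in which a finite family is forbidden.

Much of the later progress came from subdivisions. Write $F^k$ for the graph obtained from $F$ by replacing every edge with a path of length $k$. Building on Conlon, Janzer and Lee \cite{CJL}, Janzer \cite{J} proved that $\ex(n,K_{a,t}^k)=O(n^{1+\frac{a-1}{ak}})$, which is tight for large $t$. Jiang and Qiu allowed the paths at one vertex to be shorter.

\begin{thm}[\cite{JQ}]\label{thm:JQ}
If $p,k,b$ are positive integers and $b\le k$, then a subdivision of a complete bipartite graph realizes $1+\frac p{kp+b}$.
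\end{thm}

Further exponents were found in \cite{KKL,JJM,CJ}, and Jiang, Longbrake and Yepremyan \cite{JLY} realized a two-parameter family near $\frac32$ by graphs of the form $F^2$. The conjecture was settled in 2026 by an AI-generated proof, reported in \cite{AB} and presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan \cite{eight}.

\begin{thm}[\cite{AB,eight}]
Every rational in $(1,2)$ is a Tur\'an exponent.
\end{thm}

Each step of that construction subdivides a graph and then joins two new vertices to the branch vertices by \emph{unsubdivided} edges. These edges are essential to the proof, so it does not tell us which exponents subdivisions themselves realize. The exponents of the subdivisions in \cite{CJL,J,JQ,JLY} form a nowhere dense set.

\subsection{Our results}

\begin{thm}\label{thm:main}
Let $k\ge2$, and let $r$ be a rational with
\[
1+\frac1{k+1}\le r<1+\frac1k\quad(k\text{ even}),\qquad
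1+\frac1k-\frac1{17k^2}\le r<1+\frac1k\quad(k\text{ odd}).
\]
Then $\ex(n,F^k)=\Theta(n^r)$ for some bipartite graph $F$.
\end{thm}

By Janzer's bound, no graph $F^j$ with $F$ bipartite and $j>k$ realizes such an $r$. Thus the paths are as long as possible. For even $k$, the theorem covers every rational for which that bound allows length $k$ but not length $k+1$. In the notation of Theorem~\ref{thm:JQ}, $b$ no longer has to be bounded in terms of $k$.

\begin{cor}
Let $p,b\ge1$ and $k\ge2$ be integers, with $b\le p$ if $k$ is even and $b\le p/17$ if $k$ is odd. Then $1+\frac p{kp+b}$ is realized by $F^k$ for some bipartite graph $F$.
\end{cor}

The same proof gives intervals that accumulate at $2$. As in \cite{CL}, the \emph{subdivision} of a hypergraph is its vertex--edge incidence graph.

\begin{thm}\label{thm:hyper}
Let $\Delta\ge2$. Every rational $r$ with $2-\frac2{2\Delta-1}\le r<2-\frac1\Delta$ is realized by the subdivision of a $\Delta$-uniform hypergraph.
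\end{thm}

A bipartite graph with degrees at most $\Delta-1$ on one side has Tur\'an number $O(n^{2-1/(\Delta-1)})$ \cite{F,AKS}. Hence $\Delta$ cannot be lowered for any of these exponents.

\subsection{The Bukh--Conlon conjecture and subdivided trees}

\begin{Definition}
A \emph{rooted graph} is a graph $F$ with an independent set of \emph{roots}. For a set $X$ of non-roots, let $e(X)$ count the edges meeting $X$. The \emph{density} $\rho$ of $F$ is $e(F)$ divided by the number of non-roots, and $F$ is \emph{balanced} if $e(X)\ge\rho|X|$ for all $X$. The \emph{blowup} $t*F$ consists of $t$ copies of $F$ that share their roots and are otherwise disjoint.
\end{Definition}

\begin{thm}[\cite{BC}; see {\cite[Lemma 2.3]{KKL}}]\label{thm:BC}
If $F$ is a balanced rooted bipartite graph of density $\rho\ge1$, then $\ex(n,t*F)=\Omega(n^{2-1/\rho})$ for all large $t$.
\end{thm}

Bukh and Conlon conjectured a matching upper bound for trees. We prove it for subdivisions of the trees below, which encode an Engel-type expansion of a rational. All our trees are rooted at their leaves.

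\begin{Definition}\label{def:tree}
Let $\alpha\in(0,\frac13]$ be rational. Let $m\ge1$ satisfy $(m+1)\alpha<1\le(m+2)\alpha$, and put $\gamma=1-m\alpha\in(\alpha,2\alpha]$. Set $c_0=\alpha$ and, while $c_{i-1}>0$, set
\[
D_i=\lceil\gamma/c_{i-1}\rceil\ge2,\qquad c_i=D_ic_{i-1}-\gamma\in[0,c_{i-1}).
\]
The $c_i$ have a common denominator, so $c_g=0$ for some $g$.

Let $T_0$ be an edge, and call its ends its \emph{terminals}. To form $T_i$, take a \emph{center} $o$, attach $m$ \emph{spare} leaves to it, and attach $D_i$ copies of $T_{i-1}$ by identifying one terminal of each with $o$. The remaining terminals of the first two copies are the terminals of $T_i$. Put $T_\alpha=T_g$.
\end{Definition}

Thus $T_1$ is a star with $m+2$ edges, every non-leaf of $T_i$ has exactly $m$ spare leaves, and some automorphism of $T_i$ exchanges its terminals.

For a graph $F$, put $F^{k,0}=F^k$. Let $F^{2,s}$ be $F^2$ together with $s$ new vertices, the \emph{hubs}, joined to all subdividing vertices. Hubs count as roots. Call $(k,s,\alpha)$ \emph{admissible} if $k\ge2$, $\alpha$ is a positive rational, and
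\[
s(k-2)=0,\qquad \alpha\le\frac1{k+2s+1},\qquad\text{and}\quad \alpha\le\frac1{17k}\ \text{ if $k$ is odd}.
\]

\begin{thm}\label{thm:upper}
Let $(k,s,\alpha)$ be admissible and $\beta=\frac{s+1-\alpha}{k+s}$. Then $\ex(n,t*T_\alpha^{k,s})=O(n^{1+\beta})$ for every $t$.
\end{thm}

Lemma~\ref{lem:tree} shows that $T_\alpha^{k,s}$ is balanced with density $1/(1-\beta)$. So this bound is tight for large $t$, by Theorem~\ref{thm:BC}. Note that $t*T_\alpha^{k,s}=(t*T_\alpha)^{k,s}$. The case $s=0$ now gives Theorem~\ref{thm:main}, and the case $k=2$, $s=\Delta-2$ gives Theorem~\ref{thm:hyper}.

We use the regularization theorem of Chakraborti, Janzer, Methuku and Montgomery.

\begin{lem}[\cite{CJMM}]
For $0<\beta<1$ there is $\delta>0$ such that, for every $C>0$ and large $n$, every $n$-vertex graph with at least $Cn^{1+\beta}$ edges has a regular subgraph with $n'\ge n^\delta$ vertices and at least $\delta C(n')^{1+\beta}$ edges.
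\end{lem}

Theorem~\ref{thm:upper} therefore reduces to the following statement.

\begin{thm}\label{thm:regular}
Let $(k,s,\alpha)$ be admissible and $t\ge1$. There is no sequence of $t*T_\alpha^{k,s}$-free $d$-regular $n$-vertex graphs with $d/n^\beta\to\infty$.
\end{thm}

Section 2 sets up our tools, Section 3 proves Theorem~\ref{thm:regular}, and Section 4 describes what remains open.

\section{Notation and preliminaries}

Fix an admissible triple and $t$, and write $T=T_\alpha$ and $H=t*T^{k,s}$. For a subtree $S$ of $T_i$, let $\sigma(S)$ be the number of non-leaves of $T_i$ in $S$, minus $\alpha e(S)$. For an edge $yx$ of $T_i$, let $R(y,x)$ be the component of $T_i-yx$ containing $x$.

\begin{lem}\label{lem:tree}
We have $\sigma(T_i)=-c_i$, and $\sigma(R(y,x))\ge0$ for every edge $yx$ of $T_i$. The rooted graph $T^{k,s}$ is balanced with density $\rho=\frac{k+s}{k-1+\alpha}$.
\end{lem}
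\begin{proof}
We have $\sigma(T_0)=-\alpha$ and inductively $\sigma(T_i)=\gamma-D_ic_{i-1}=-c_i$.

Let $C$ be one of the copies of $T_j$ used in building $T_i$. For a terminal $u$ of $C$, let $\tau(C,u)$ be the value of $\sigma$ on the component of $T_i-E(C)$ containing $u$. The values at the two terminals add up to $c_j-c_i$. We show by downward induction on $j$ that both are nonnegative. For $j=i$ both vanish. Let $C'$ be a copy of $T_{j-1}$ used in building $C$. Its terminals are the center $o$ of $C$ and a vertex $u$. Then $\tau(C',u)$ equals $\tau(C,u)$ if $u$ is a terminal of $C$, and $0$ otherwise. So it lies in $[0,c_j-c_i]$, and $\tau(C',o)\ge c_{j-1}-c_j>0$. The case $j=0$ handles all edges except those to spare leaves. For such an edge, the two values are $0$ and $\alpha-c_i\ge0$.

Since $\sigma(T)=0$, the tree $T$ has $\alpha e(T)$ non-roots, which gives the stated density. If $X_0$ is a connected set of non-roots of $T$, then $\alpha e(X_0)-|X_0|$ is the sum of $\sigma(R(y,x))$ over the edges $yx$ leaving $X_0$. Hence $|X_0|\le\alpha e(X_0)$, and by summing over components this holds for every $X_0$.

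Now let $X$ be a set of non-roots of $T^{k,s}$. Consider a subdividing path that meets $X$ and has $j$ interior vertices in $X$. Together with its hub edges, it has at least $(s+1)j+1$ edges meeting $X$. This is at least $\rho(j+\alpha)$, as one checks at $j=0$ and $j=k-1$. There are at least $|X\cap V(T)|/\alpha$ such paths, so summing gives $e(X)\ge\rho|X|$.
\end{proof}

From now on, $G$ runs through a sequence contradicting Theorem~\ref{thm:regular}, and we pass to subsequences freely. Put $N=|V(t*T)|$ and $L=|V(K_{N,N}^{k,s})|$. Then $H\subseteq K_{N,N}^{k,s}$, so $G$ is $K_{N,N}^{k,s}$-free. Put $\lambda=s\log(n/d)$. Admissibility gives $(k+2s+1)\beta\ge2s+1$, and hence
\begin{equation}\label{eq:num}
k\log d-\lambda-(1-\alpha)\log n\to\infty,\qquad (k+1)\log d-2\lambda-\log n\to\infty.
\end{equation}
In particular $\log d-\lambda\to\infty$.

We measure multiplicities by pointwise entropy, which avoids a hierarchy of thresholds for light and heavy subgraphs. All random objects take finitely many values and depend on $n$, and ``whp'' means with probability $1-o(1)$. For real random variables, $X\lesssim Y$ means that $\lim_{C\to\infty}\limsup_n\Pr(X-Y>C)=0$. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. Limits are taken in probability.

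\begin{Definition}
For random tuples $A,B$, let $h(A\mid B)$ be the random variable that equals $-\log\Pr(A=a\mid B=b)$ when $(A,B)=(a,b)$. We say that $A$ is \emph{fixed by} $B$ if $h(A\mid B)\lesssim0$, and \emph{free over} $B$ if $h(A\mid B)\to\infty$.

A \emph{refinement} of a law $\Pr$ is a law $\Pr'\le C\Pr$ along a subsequence, where $C$ is a constant. For example, we may condition on an event of probability $\Omega(1)$.

A \emph{copy of $A$ over $B$} is a tuple $A'$ such that $(A',B)$ has the law of $(A,B)$ and, given $B$, the tuple $A'$ is independent of everything sampled before it.
\end{Definition}

We use the following facts throughout, usually without comment.

\begin{lem}\label{lem:rules}
\begin{enumerate}
\item $h(A,C\mid B)=h(C\mid B)+h(A\mid B,C)\ge h(A\mid B)\ge0$.
\item $h(A\mid B,C)\lesssim h(A\mid B)$, with equality if $A$ and $C$ are independent given $B$. If $A$ takes at most $M(B)$ values given $B$, then $h(A\mid B)\lesssim\log M(B)$.
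\item In a refinement, the new and old values of $h(A\mid B)$ are related by $\approx$. So relations $\lesssim$, freeness and fixedness survive refinement.
\item If $X\not\lesssim0$, then $X\to\infty$ in some refinement. If $X\not\to\infty$, then $X\lesssim0$ in some refinement.
\item A vertex that is free over $B$ is whp different from all entries of $B$. A copy of it over $B$ is free over everything sampled before that copy.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 is the chain rule. If each $q(\cdot\mid b)$ is a probability distribution, then $\mathbb E[q(A\mid B)e^{h(A\mid B)}]\le1$. So $h(A\mid B)\lesssim-\log q(A\mid B)$ by Markov's inequality. Taking $q(a\mid b,c)=\Pr(a\mid b)$, or $q$ uniform, gives part 2.

For part 3, we have $h'(A)\ge h(A)-\log C$, and $q=\Pr$ gives $h'(A)\lesssim h(A)$. Apply this to $(A,B)$ and to $B$, and subtract. For part 4, condition along a subsequence on $X>C_n$ with $C_n\to\infty$ slowly, or on $X\le C$. For part 5, if $b$ is an entry of $B$, then $\Pr(a=b,\ h(a\mid B)>M)\le e^{-M}$. The last assertion follows from part 2.
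\end{proof}

In particular, $h(A\mid B,C)\approx h(A\mid B)$ when $C$ is fixed by $B$. By part 4 we can \emph{decide} any finite list of pairs $(A,B)$, that is, refine until each $A$ is either fixed by or free over its $B$.

\begin{Definition}
If $s=0$, a \emph{standard link} is a uniformly random walk $p_0\dots p_k$ in $G$, and $\Pi$ is the empty tuple. If $s>0$, choose $p_1$ uniformly, and let $p_0$, $p_2$ and the $s$ entries of $\Pi$ be independent uniform neighbors of $p_1$. Given $\Pi$, the law of a link is invariant under reversal.

For a tree $S$, the \emph{standard sample} of $S$ is the following random homomorphism $S^{k,s}\to G$. Send the hubs to $\Pi$ and sample one link. Then attach the other links one at a time, each with the law of a standard link conditioned on $\Pi$ and on its first vertex. By reversibility, the order does not matter. A refinement of a standard sample, or of a part of one, is called \emph{generic}.
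\end{Definition}

We identify vertices of $S^k$ with their images and call those of $S$ \emph{branch vertices}. \emph{The tuple $\Pi$ is tacitly included in every conditioning.}

Given $\Pi$, the standard law factorizes over the edges of $S^k$. So every generic sample has the \emph{Markov property}: if $B$ separates $A$ from $C$ in $S^k$, then $h(A\mid B,C)\approx h(A\mid B)$.

For a link $p_0\dots p_k$, say that a tuple $Z$ lies \emph{behind} it if $Z$ lies in the component of $S^k-p_1$ containing $p_0$. In that case
\begin{equation}\label{eq:step}
h(p_1\mid Z,p_0)\gtrsim\log d-\lambda,\qquad h(p_j\mid Z,p_0,\dots,p_{j-1})\approx\log d\quad(j\ge2).
\end{equation}
For the first bound, note that in a standard link $(\Pi,p_0,p_1)$ is uniform on $nd^{s+1}$ values, while $(\Pi,p_0)$ takes at most $n^{s+1}$ values. The hubs and the first vertex are whp distinct, so \eqref{eq:step} shows that generic samples are whp injective.

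\begin{Definition}
A tuple is \emph{$S$-rich} if it is the tuple of leaves of a copy of $L*S^{k,s}$ in $G$ with hubs $\Pi$. When $S$ is an edge, we speak of a \emph{rich pair}. A random pair is \emph{$\ell$-linked} if, for each fixed $M$, it is whp joined by $M$ internally disjoint paths of length $\ell$.
\end{Definition}

Part 3 of the next lemma is the back-and-forth lengthening of \cite{J,JQ}.

\begin{lem}\label{lem:linked}
Let $q_0\dots q_j$ be whp a path, and let $y\ne q_0$ whp.
\begin{enumerate}
\item If $j\ge2$ and $q_1,\dots,q_{j-1}$ are each free over $(q_0,q_j)$, then $(q_0,q_j)$ is $j$-linked.
\item If $(y,q_j)$ is $\ell$-linked and $q_1,\dots,q_j$ are each free over $(y,q_0)$, then $(y,q_0)$ is $(\ell+j)$-linked.
\item Let $x,w$ be adjacent, with $x$ free over $(y,w)$ and $w$ free over $(y,x)$. If $(y,x)$ is $\ell$-linked, then for all $a\ge0$ the pair $(y,x)$ is $(\ell+2a)$-linked and $(y,w)$ is $(\ell+2a+1)$-linked.
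\end{enumerate}
\end{lem}
\begin{proof}
For part 1, take $M$ copies of the path over its ends. For part 2, take $M$ copies over $(y,q_0)$. Whp they meet only in $q_0$ and avoid $y$, and we can extend them greedily to $y$. Part 3 follows by using part 2 alternately on $wx$ and $xw$.
\end{proof}

\begin{lem}\label{lem:box}
Let $A_1,\dots,A_j$ be independent given $W$, and suppose that $(W,A_1,\dots,A_j)$ has some property with probability $\eta$. Take $N$ copies of each $A_i$ over $W$. With probability at least $\eta^{N^j}$, all $N^j$ combinations have the property.

Consequently, if two vertices are independent given $W$ and each is free over $W$, then they form a rich pair with probability $o(1)$.
\end{lem}
\begin{proof}
Apply Jensen's inequality once for each $i$. If the second assertion failed, we would obtain a $K_{N,N}$ of rich pairs on distinct vertices, and then greedily a $K_{N,N}^{k,s}$.
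\end{proof}

\section{Proof of Theorem \ref{thm:regular}}
\subsection{Overall structure of the proof}

To find a blowup, we want a random embedding in which every non-root is free over the roots. Counting only shows that some non-root is free. There are two obstacles: a subdividing vertex may be fixed, and a branch vertex may be fixed.

The first obstacle is the main one, and it is removed by Lemma~\ref{lem:piece}. The second is removed by Lemma~\ref{lem:rich}, in which a vertex of one embedding serves as a root of another. Similar devices appear in \cite{KKL,JJM}. Liu and Dai \cite{LD} recently used random tree homomorphisms and resampling to prove the Bukh--Conlon bound for all balanced trees in which each non-leaf has two leaf neighbors. That includes the unsubdivided tree $T$ when $m\ge2$, but none of the subdivisions considered here.

Our starting point is a form of the heavy path lemma of Conlon, Janzer and Lee \cite{CJL}. We prove it in Section 3.2.

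\begin{lem}\label{lem:light}
The interior of every subpath of a generic link is fixed by the ends of that subpath.
\end{lem}

Together with \eqref{eq:step}, this shows that if $Z$ lies behind a generic link and $i<j$, then
\begin{equation}\label{eq:walk}
(j-i)\log d-\lambda\lesssim h(p_j\mid Z,p_i)\lesssim(j-i)\log d,\quad\text{where $\lambda$ may be omitted if $i\ge1$}.
\end{equation}

\begin{cor}\label{cor:count}
Let $S$ be a tree with $e\ge1$ edges and $v\ge\alpha e$ non-leaves. In a generic sample of $S$, the tuple of non-leaves of $S$ is free over the leaves.
\end{cor}
\begin{proof}
Expose the branch vertices starting from one leaf. By \eqref{eq:walk}, each of the $e$ steps contributes at least $k\log d-\lambda$. There are $e-v$ other leaves. So the quantity in question is $\gtrsim e(k\log d-\lambda)-(e-v)\log n$, which tends to infinity by \eqref{eq:num}.
\end{proof}

\begin{Definition}
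In a generic sample of $S$, let $P$ be a connected set of non-leaves of $S^k$ containing a branch vertex. Let $\partial P$ be its set of outside neighbors in $S^k$. A link $p_0\dots p_k$ with $p_0\in P$ is a \emph{boundary link} if it contains a vertex $p_b\in\partial P$. It is \emph{full} if $b=k$ and \emph{short} otherwise. The \emph{anchor} of a short link is $p_b$ if $b$ is odd and $p_{b-1}$ if $b$ is even.

We call $P$ a \emph{piece} if each of its vertices is free over $\partial P$ and each short link satisfies
\begin{equation}\label{eq:short}
h(p_b\mid\partial P\setminus\{p_b\})\lesssim\log n-(k-b)\log d.
\end{equation}
\end{Definition}

Being a piece depends only on the law of $P\cup\partial P$, and it survives refinement.

\begin{cor}\label{cor:component}
Suppose that every vertex of a generic sample is fixed by or free over the tuple $B$ of leaves. Then every component $P$ of the set of free vertices that contains a branch vertex is a piece.
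\end{cor}
\begin{proof}
Since $\partial P$ is fixed by $B$, the vertices of $P$ are free over $\partial P$. Consider a short link, and let $Z$ be the part of $B$ behind it. The vertex $p_b$ is fixed by $(B,p_k)$, and hence by $(Z,p_k)$ by the Markov property. Therefore
\[
h(p_b\mid Z)=h(p_b,p_k\mid Z)-h(p_k\mid Z,p_b)\lesssim\log n-(k-b)\log d.
\]
As $\partial P\setminus\{p_b\}$ separates $p_b$ from $Z$, this implies \eqref{eq:short}.
\end{proof}

Here are the two key lemmas. The first says that short links do not exist for even $k$, and are few and can be repaired for odd $k$.

\begin{lem}\label{lem:piece}
Let $P$ be a piece. If $k$ is even, then $P$ has no short link. If $k$ is odd, then the following hold.
\begin{enumerate}
\item At most $15k$ short links start at any branch vertex of $P$.
\item Let $Y\supseteq\partial P$ be a tuple with $h(v\mid Y)\approx h(v\mid\partial P)$ for all $v\in P$, and let $P'$ be a copy of $P$ over $Y$. For each short link, the copy $p'_{b-1}$ and the original anchor are $(k-b+1)$-linked.
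\end{enumerate}
\end{lem}

Call $T_j$ \emph{light} if, in its standard sample, all branch vertices are fixed by the leaves. The edge $T_0$ is light. By Corollary~\ref{cor:count}, $T_g$ is not.

\begin{lem}\label{lem:rich}
Let $i$ be least such that $T_i$ is not light. Let $u_1,u_2$ be the terminals of $T_i$, and let $w_1,w_2$ be their neighbors, which may coincide. There are a subtree $U\subseteq T_i$ containing $u_1,u_2$ and a tuple $\xi$ of distinct vertices of $U^k$, disjoint from the links $w_1u_1$ and $w_2u_2$, with the following property. In the standard sample of $U$, each entry of $\xi$ is free over $(w_1,w_2)$, and $(u_1,u_2,\xi)$ is $T_i$-rich with probability $\Omega(1)$, with $u_1,u_2$ as terminals.
\end{lem}

\noindent\textbf{Proof of Theorem \ref{thm:regular}.}
Apply Lemma~\ref{lem:rich}. If $i=g$, then $G$ contains $H$, since $L\ge t$. So let $i<g$. Then $T$ arises from a tree $J$ by replacing each edge with a copy of $T_i$ between its terminals, and adding $m$ spare leaves at each non-leaf of $J$. Color $J$ properly with colors $1$ and $2$.

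Take $W=(w_1,w_2)$ from the standard sample of $U$. For each edge $e$ of $J$, take a copy $\xi_e$ of $\xi$ over $W$. For each vertex $v$ of $J$ with color $j$, take a copy over $W$ of the link $w_ju_j$, and call its far end $x_v$. If $v$ is not a leaf, attach $m$ further standard links at $x_v$. The vertices sampled outside $W$ are whp distinct.

In the standard sample, $u_1,u_2,\xi$ are independent given $W$. By Lemma~\ref{lem:box}, with probability $\Omega(1)$ the tuple $(x_v,x_{v'},\xi_e)$ is $T_i$-rich for every edge $e=vv'$ of $J$, where $v$ has color $1$. Condition on this event.

For a non-leaf $v$, the $m+1$ links at $x_v$ form a generic sample of a star. Since $(m+1)\alpha<1$, Corollary~\ref{cor:count} shows that $x_v$ is free over the leaves of this star. After refining, Corollary~\ref{cor:component} gives a piece $P_v\ni x_v$ in each star. Let $Y$ consist of all sampled vertices outside these pieces. Before any refinement, $P_v$ was independent of $Y$ given $\partial P_v$. Hence $h(z\mid Y)\approx h(z\mid\partial P_v)\to\infty$ for all $z\in P_v$.

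Take $t$ copies of $\bigcup_vP_v$ over $Y$. Whp they are disjoint from each other and from the original sample, and each satisfies all the richness conditions. If one of the $m$ further links at $x_v$ is short, use Lemma~\ref{lem:piece}(2) to complete its $t$ copies greedily to paths of length $k$ ending at the original anchor. Finally, use richness to insert, one at a time and avoiding all vertices already used, a copy of $T_i^{k,s}$ for each edge of $J$ and each of the $t$ copies. The result is a copy of $H$, a contradiction.\qed

\subsection{Building $K_{N,N}^{k,s}$ using heavy paths}
\subsubsection{Paths with one arbitrary edge}

The point of the next lemma is that only part of the path has to be generic. Its last edge may depend on the rest through an arbitrary tuple $W$.

\begin{lem}\label{lem:path}
Let $0\le i<b\le k-1$, and let $p_i\dots p_b$ be a generic part of a link. Let $W$ contain $p_b$, and let $x$ be a neighbor of $p_b$ that is independent of $p_i,\dots,p_{b-1}$ given $W$. Suppose that $x$ and $p_i$ are free over $W$. Then the following hold in every refinement.
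\begin{enumerate}
\item Whp $(p_i,x)$ is not rich. If $i\le b-2$, then whp $(p_i,p_b)$ is not rich.
\item If $k$ is even or $i\le b-2$, then $p_{i+1},\dots,p_b$ are not all free over $(p_i,x)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion is Lemma~\ref{lem:box}. So is the second, because in a standard link $p_i$ and $p_b$ are independent given $p_{b-1}$ and free over it.

Suppose that part 2 fails. The vertex $x$ is free over $(p_i,\dots,p_b)$, so $p_i\dots p_bx$ is whp a path of length $\ell=b-i+1\le k$. If $s>0$, then $\ell=k=2$, and $L$ copies of $p_1$ over $(p_0,x)$ show that $(p_0,x)$ is whp rich. If $s=0$, Lemma~\ref{lem:linked} shows that $(p_i,x)$ is $k$-linked when $k-\ell$ is even, and that $(p_i,p_b)$ is $k$-linked when $k-\ell$ is odd. In the latter case our hypothesis gives $i\le b-2$. Each case contradicts part 1.
\end{proof}

For odd $k$, paths of length two need a separate argument. It adapts the parity step of \cite{CJL,JQ}.

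\begin{lem}\label{lem:odd}
Let $s=0$. Let $x,y$ be independent given $W$ and free over $W$. Consider a refinement in which $(x,y)$ is $(k-1)$-linked. Then there is no random neighbor $z$ of $x$ such that $z$ is free over $W$ and $x$ is free over $(W,z)$.
\end{lem}
\begin{proof}
Suppose that $z$ exists. Call a pair \emph{good} if it is joined by $L$ internally disjoint paths of length $k-1$. Let $C$ be the constant of the refinement and $\eta=1/(4C)$. Consider the event that the original probability of $(x,y)$ being good, given $(W,x)$, is at least $\eta$. It has refined probability at least $3/4-o(1)$, and we condition on it.

Take copies $z_1,\dots,z_N$ of $z$ over $W$. For each $a$, sample $x_{a,1},\dots,x_{a,N}$ independently from the law of $x$ given $W$ and $z=z_a$. Sample $y_1,\dots,y_N$ independently from the original law of $y$ given $W$. Whp all these vertices are distinct.

For fixed $c$, the vertices $x_{1,c},\dots,x_{N,c}$ are independent and identically distributed given $(W,y_c)$. By Jensen's inequality they all form good pairs with $y_c$ with probability at least $\eta^N$. Given $(W,z_1,\dots,z_N)$, these events are independent and equally likely for different $c$. So all pairs $(x_{a,c},y_c)$ are good with probability at least $\eta^{N^2}$. Joining $z_a$ to $y_c$ through $x_{a,c}$, we greedily obtain $K_{N,N}^k$, a contradiction.
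\end{proof}

\noindent\textbf{Proof of Lemma \ref{lem:light}.}
It suffices to consider a standard link. Let $p_i\dots p_{b+1}$ be a shortest counterexample, and refine so that its interior, as a tuple, is free over its ends. By minimality, the ends and any one interior vertex fix the whole interior. So each interior vertex is free over the ends. Lemma~\ref{lem:path}, with $W=p_b$ and $x=p_{b+1}$, shows that $k$ is odd and $i=b-1$.

Write $y=p_{b-1}$ and $w=p_b$. By Lemma~\ref{lem:linked}, $(x,y)$ is $(k-1)$-linked. Let $z$ be a copy of $w$ over $(x,y)$. Then $z$ is free over $(w,x,y)$, and
\[
h(x\mid w,y,z)=h(x\mid w,y)+h(z\mid w,x,y)-h(z\mid w,y)\to\infty,
\]
since the first term is $\approx\log d$ and the last is $\lesssim\log d$. This contradicts Lemma~\ref{lem:odd} with $W=w$.\qed

\subsubsection{Links through a small set}

\begin{lem}\label{lem:small}
Let $Z$ lie behind a generic link, let $1\le b\le k-1$, and suppose that $p_{b-1}$ is free over $(Z,p_b)$. Let $W\supseteq(Z,p_b)$ satisfy $h(p_{b-1}\mid W)\approx h(p_{b-1}\mid Z,p_b)$, and let $x$ be a copy of $p_{b-1}$ over $W$. Then
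\begin{enumerate}
\item $p_{b-1}$ is fixed by $(Z,p_0,x)$.
\end{enumerate}
Suppose also that $p_b$ is \emph{small over} $Z$, meaning that $(b+1)\log d-2\lambda-h(p_b\mid Z)\to\infty$. Then
\begin{enumerate}\setcounter{enumi}{1}
\item $k$ is odd, and $p_b$ is free over $(Z,p_0,\dots,p_{b-1},x)$;
\item $(p_{b-1},x)$ is $\ell$-linked for all even $\ell\ge2$, and $(p_{b-1},p_b)$ is $\ell$-linked for all odd $\ell\ge3$;
\item $b=1$ or $b\ge k-3$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $w=p_b$. For $i<b$, the vertex $p_{b-1}$ is fixed by $(p_i,w)$ and free over $W$. So $p_i$ is free over $W$, and Lemma~\ref{lem:path} applies for every $i<b$.

\emph{Part 1.} Otherwise, refine so that $p_{b-1}$ is free over $(Z,p_0,x)$, and decide it over each $(Z,p_i,x)$. Let $i\le b-2$ be largest such that it is free. For $i<j<b$, the vertex $p_{b-1}$ is fixed by $(Z,p_j,x)$, and it is also fixed by $(p_i,w)$. Hence $p_{i+1},\dots,p_b$ are all free over $(Z,p_i,x)$. This contradicts Lemma~\ref{lem:path}(2).

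\emph{Parts 2 and 3.} We have $h(x\mid Z,p_0,w)\gtrsim h(x\mid W)\approx h(x\mid Z,w)$. Therefore
\begin{align}
h(w\mid Z,p_0,x)&=h(w\mid Z,p_0)+h(x\mid Z,p_0,w)-h(x\mid Z,p_0)\notag\\
&\gtrsim h(w\mid Z,p_0)+h(x\mid Z,w)-h(x\mid Z)\notag\\
&=h(w\mid Z,p_0)+h(w\mid Z,x)-h(w\mid Z).\label{eq:reflect}
\end{align}
By \eqref{eq:walk}, the first two terms add up to $\gtrsim(b+1)\log d-2\lambda$. Thus $w$ is free over $(Z,p_0,x)$. By part 1 and Lemma~\ref{lem:light}, this tuple fixes $p_1,\dots,p_{b-1}$, which gives the freeness in part 2. Lemma~\ref{lem:path}(2) with $i=b-1$ now shows that $k$ is odd. Part 3 follows from Lemma~\ref{lem:linked} applied to the path $p_{b-1}wx$.

\emph{Part 4.} Now $\lambda=0$. Suppose that $2\le b\le k-4$. We may take $W=(Z,w)$. Let $(u,x)$ be a copy of $(p_{b-2},p_{b-1})$ over $W$. Both $u$ and $x$ are free over $(Z,p_0,\dots,p_b)$. The computation \eqref{eq:reflect} with $u$ in place of $x$ gives $h(w\mid Z,p_0,u)-\log d\to\infty$. Since $h(w\mid x)\lesssim\log d$, the vertex $x$ is free over $(Z,p_0,u)$.

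Decide $x$ over each $(Z,p_i,u)$, and let $i\le b-1$ be largest such that it is free. The vertex $x$ is fixed by $(u,w)$, and by $(Z,p_j,u)$ for $i<j<b$. So all interior vertices of the path $p_i\dots p_bxu$ are free over its ends. If $i=b-1$, this contradicts Lemma~\ref{lem:path}(2), applied to the generic path $uxw$ and the neighbor $p_{b-1}$ of $w$.

So $i\le b-2$. The pair $(p_i,u)$ is $(b-i+2)$-linked. By Lemma~\ref{lem:linked}(2), $(p_i,w)$ is $(b-i+4)$-linked, where $b-i+4\le k$. Part 2 allows us to apply Lemma~\ref{lem:linked}(3) to the edge $wx$. Hence $(p_i,w)$ or $(p_i,x)$ is $k$-linked, contradicting Lemma~\ref{lem:path}(1).
\end{proof}

\subsubsection{Spiders with short legs: the odd case}

\begin{lem}\label{lem:spider}
Let $k$ be odd. Consider a generic spider whose legs have lengths between $1$ and $k-1$. If its center is free over its leaves, then it has at most $15k$ legs.
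\end{lem}
\begin{proof}
Give a leg of length $b$ the weight $\min\{8,2^{k-1-b}\}$. Suppose that there is such a spider with a free center and total weight more than $15k$, and choose one with the fewest edges. Let $y$ be its center and $W$ its tuple of leaves. Let leg $l$ have length $b_l$ and last edge $x_lw_l$, with leaf $w_l$.

Every $b_l$ is at least $2$. Otherwise $y$ would lie on a path of length at most $k$ between two leaves, contradicting Lemma~\ref{lem:light}. Every $x_l$ is free over $W$. Otherwise we could refine to make it fixed and then shorten leg $l$.

Some $k+1$ legs have the same weight, since $1+2+4+8=15$. In what follows, $l$ and $e$ range over these legs. Put $Z_{l,e}=W\setminus\{w_l,w_e\}$. Refine so that for all $l\ne e$, either $w_l$ is small over $Z_{l,e}$ or $h(w_l\mid Z_{l,e})\gtrsim(b_l+1)\log d$.

\medskip
\noindent\textbf{Claim 1.} For each $e$ there is $l\ne e$ such that $w_l$ is small over $Z_{l,e}$.

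\noindent\emph{Proof of Claim 1.} Number the other legs $1,\dots,k$. By the chain rule and \eqref{eq:walk},
\[
\sum_{l=2}^k\bigl(h(w_l\mid w_1,\dots,w_{l-1})-b_l\log d\bigr)\approx h(y\mid w_1)-h(y\mid w_1,\dots,w_k).
\]
If the claim fails, the left side is $\gtrsim(k-1)\log d$. But $h(y\mid w_1)\lesssim(k-1)\log d$, and $h(y\mid w_1,\dots,w_k)\to\infty$.\qed
\medskip

By Claim 1 and Lemma~\ref{lem:small}(4), the common weight is not $8$. So these legs have a common length $b$. Take a copy of the spider over $W$, denote its vertices by primes, and put
\[
\delta_l=b\log d-h(w_l\mid W\setminus\{w_l\},y,y').
\]
Refine so that a particular leg $e$ maximizes $\delta_e$, and take $l$ from Claim 1. Write $Z=Z_{l,e}$, $w=w_l$, $x=x_l$ and $x'=x'_l$.

\medskip
\noindent\textbf{Claim 2.} $h(x'\mid Z,w,x)\lesssim\delta_l$.

\noindent\emph{Proof of Claim 2.} Put $B=(W\setminus\{w\},y,y')$. Before the last refinement, $x$ was a copy of $x'$ over $W$. So $x'$ is fixed by $(B,x)$, by Lemma~\ref{lem:small}(1). If $M$ is the number of common neighbors of $x$ and $x'$, then
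\[
\log M\gtrsim h(w\mid B,x,x')\approx h(w\mid B,x)\ge h(w\mid B)-h(x\mid B)\gtrsim\log d-\delta_l.
\]
Suppose that the claim fails, and refine so that $h(x'\mid Z,w,x)-\delta_l\to\infty$. As $h(x'\mid Z,w,x)\lesssim\log d$, we get $\log M\to\infty$. Let $z$ be a uniformly random common neighbor of $x$ and $x'$. Then $z$ is free over $(Z,w)$, and
\[
h(x'\mid Z,w,x,z)=h(x'\mid Z,w,x)+\log M-h(z\mid Z,w,x)\gtrsim h(x'\mid Z,w,x)-\delta_l\to\infty.
\]
Let $x^*$ be a copy of $x'$ over $(Z,w)$, taken in the law that we had before choosing $e$. By Lemma~\ref{lem:small}(3), $(x',x^*)$ is $(k-1)$-linked. So the existence of $z$ contradicts Lemma~\ref{lem:odd}, applied to $x',x^*$ and the tuple $(Z,w)$.\qed
\medskip

Since $W=(Z,w,w_e)$, we have
\[
h(y'\mid Z,w,y)=h(y'\mid W,y)+h(w_e\mid Z,w,y)-h(w_e\mid Z,w,y,y')\approx h(y'\mid W)+\delta_e.
\]
The vertex $x$ is fixed by $(y,w)$, so Claim 2 gives $h(x'\mid Z,w,y)\lesssim\delta_l\le\delta_e$. Hence
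\[
h(y'\mid Z,x')\gtrsim h(y'\mid Z,w,y)-h(x'\mid Z,w,y)\gtrsim h(y'\mid W)\to\infty.
\]
In the primed spider, delete leg $e$ and shorten leg $l$ by one. The result is generic, has a free center and has the same total weight, but it has fewer edges. This contradicts our choice.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:piece}}
Consider a short link, and put $Z=\partial P\setminus\{p_b\}$. Then $Z$ lies behind the link, and $p_{b-1}$ is free over $(Z,p_b)$. By \eqref{eq:short} and \eqref{eq:num}, $p_b$ is small over $Z$. Lemma~\ref{lem:small}(2) shows that $k$ is odd.

Part 1 follows from Lemma~\ref{lem:spider}, applied to the paths $p_0\dots p_b$ of the short links at a branch vertex. For part 2, note that $k-b+1\ge2$ has the parity of $b$. Apply Lemma~\ref{lem:small}(3) with $W=Y$, and use that $(p'_{b-1},p_b)$ has the law of $(p_{b-1},p_b)$.\qed

\subsection{Building a rich tuple from pieces}

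\noindent\textbf{Proof of Lemma \ref{lem:rich}.}
Direct $T_i$ away from its center $o$, and call the links to spare leaves \emph{spare}.

\medskip
\noindent\textbf{Step 1: covering the tree by pieces.} We grow a generic sample of a subtree $U$ of $T_i$, together with a list of pieces. All boundary links of these pieces will be full, except possibly some links that end in spare leaves.

In the standard sample of $T_i$, the center is not fixed by the leaves, because $T_{i-1}$ is light and $T_i$ is not. Refine so that $o$ is free and every other vertex is decided. Corollary~\ref{cor:component} gives a piece $P\ni o$.

Every spare link at a branch vertex $z\in P$ is a boundary link. If $i\ge2$, then
\begin{equation}\label{eq:one}
\text{at most one non-spare boundary link starts at $z$.}
\end{equation}
Indeed, $z$ would otherwise be free over the far ends of $m+2$ links by the Markov property, whereas $T_1$ is light. If $i=1$, there are exactly two non-spare links.

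If $k$ is even, all boundary links are full by Lemma~\ref{lem:piece}. If $k$ is odd, then $m\ge17k-2\ge15k+2$, so at least two spare links at $z$ are full. Discard all links that do not meet $P$. The boundary links now end in leaves, so we may exchange their labels to make all non-spare ones full. This is the initial $U$.

Now suppose that some leaf $x$ of $U$, with parent $y$, is not a leaf of $T_i$. Then $i\ge2$. Take $m$ copies over $x$ of the sample of $U$. Also attach to $x$ standard samples of the non-spare branches of $T_i$ below $x$.

After a refinement, the whole configuration is generic. To see this, let $f\le C$ be the density of our sample of $U$ with respect to the standard law, and let $\bar f$ be the standard conditional expectation of $f$ given $x$. The configuration has density at most $C^m/\bar f^{\,m-1}$, and the event $\bar f\ge\frac12$ has probability at least $\frac12$.

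Regard the $m$ copies of the link $xy$ as the spare links at $x$. With the new branches, they form a generic sample of $R=R(y,x)$. By Lemma~\ref{lem:tree} and Corollary~\ref{cor:count}, the tuple of non-leaves of $R$ is free over its leaves. On the other hand, $R$ lies in a copy of the light tree $T_{i-1}$, and $x$ separates it from the rest of that copy. So this tuple is fixed by $x$ together with the leaves of $R$. Hence $x$ is not fixed by the leaves of $R$. After refining, Corollary~\ref{cor:component} gives a piece $P\ni x$ in $R$. We call $x$ its \emph{top}.

Property \eqref{eq:one} holds for this piece by the same argument. Choose a full spare link at $x$, keep the copy of $U$ to which it belongs, and relabel it as the link $xy$. From the rest of the configuration, keep only the links meeting $P$. As before, exchange labels so that all non-spare boundary links are full. At $x$ this is needed only for odd $k$, when a second full spare link is available. We obtain a generic sample of a larger tree $U$ in which $x$ has $m-1$ spare leaves, and the earlier pieces remain pieces.

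When this process stops, $U$ is $T_i$ with one spare leaf missing at each top. Every non-leaf of $U$ lies in exactly one piece. If $x$ is a top with parent $y$, then the interior of the link $xy$ lies in both the piece of $x$ and the piece of $y$. By \eqref{eq:one}, different tops have different parents, and neither $w_1$ nor $w_2$ is such a parent.

\medskip
\noindent\textbf{Step 2: resampling.} Order the pieces as $P_1,\dots,P_q$, so that the piece of each top comes before the piece of its parent. Let $\phi_0$ be our sample of $U$. Obtain $\phi_j$ from $\phi_{j-1}$ by replacing $P_j$ with a copy over all other vertices. Each $\phi_j$ has the law of $\phi_0$. By the Markov property, each vertex created at step $j$ is free over $(\phi_0,\dots,\phi_{j-1})$.

Modify $\phi_q$ in two ways.
\begin{itemize}
\item If $P_j$ has top $x$ with parent $y$, add the link $xy$ of $\phi_j$. It joins $\phi_j(x)=\phi_q(x)$ to $\phi_j(y)=\phi_0(y)$. It serves as the missing spare link at $x$, with root $\phi_0(y)$.
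\item On each short link, delete $p_b,\dots,p_k$, and take its anchor in $\phi_0$ as the root. By Lemma~\ref{lem:piece}(2), this root and $\phi_q(p_{b-1})$ are $(k-b+1)$-linked.
\end{itemize}
All other leaves keep their images. The roots are thus the images under $\phi_0$ of a tuple $(u_1,u_2,\xi)$ of distinct vertices of $U^k$, where $\xi$ avoids the links $w_1u_1$ and $w_2u_2$.

Every non-root of the modified configuration was created at some step. Vertices created at the same step are whp distinct, since $\phi_j$ is whp injective. Each is also whp distinct from all earlier vertices, since it is free over them. In particular, each added link $xy$ meets the link $xy$ of $\phi_q$ only in $x$.

Take $L$ copies of the whole process over $\phi_0$. Whp their non-roots are all distinct, and the shortened links can be completed greedily to paths of length $k$. Hence $\phi_0(u_1,u_2,\xi)$ is whp $T_i$-rich. Since $\phi_0$ is generic, this tuple is $T_i$-rich with probability $\Omega(1)$ in the standard sample.

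\medskip
\noindent\textbf{Step 3: freeness of $\xi$.} An entry of $\xi$ that is a leaf or an anchor is free over $(w_1,w_2)$ by \eqref{eq:step}. Any other entry is a non-leaf branch vertex $y\notin\{w_1,w_2\}$. Two of its neighbors in $U$ separate it from $w_1$ and $w_2$. It is free over these two neighbors by Corollary~\ref{cor:count}, since $2\alpha\le1$. The Markov property completes the proof.\qed

\section{Concluding remarks}

A graph $F^{jk}$ is also of the form $(F')^k$. So for each fixed $k$, Theorem~\ref{thm:main} gives infinitely many intervals of exponents realized by graphs $F^k$, and these intervals accumulate at $1$. The exponent $1+\frac{1-\alpha}k$ in Theorem~\ref{thm:upper} agrees with the natural extension to length $k$ of the subdivision conjecture of Kang, Kim and Liu \cite{KKL}. That conjecture says that $\ex(n,F)=O(n^{1+c})$ implies $\ex(n,F^2)=O(n^{1+c/2})$ for bipartite $F$.

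The natural complete statement is that every rational in $(1,1+\frac1k)$ is realized by some $F^k$, and every rational in $(1,2-\frac1\Delta)$ by the subdivision of a $\Delta$-uniform hypergraph. We have not proved this. Our argument needs the second limit in \eqref{eq:num}, which for $s=0$ says that $d^{k+1}/n\to\infty$. For odd $k$ there is a further loss, because many paths of length two between a pair of vertices only yield paths of even length between them. We have not optimized the constant $17$, but we do not know how to reach the endpoint $1+\frac1{k+1}$ for all odd $k$.

\begin{thebibliography}{99}
\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050.
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003), 477--494.
\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} 20 (2018), 1747--1757.
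\bibitem{CJMM} D. Chakraborti, O. Janzer, A. Methuku and R. Montgomery, Regular subgraphs at every density, arXiv:2411.11785.
\bibitem{CJ} D. Conlon and O. Janzer, Rational exponents near two, \emph{Adv. Comb.} (2022).
\bibitem{eight} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake and L. Yepremyan, A proof of the rational exponents conjecture, arXiv:2610.18713.
\bibitem{CJL} D. Conlon, O. Janzer and J. Lee, More on the extremal number of subdivisions, arXiv:1903.10631.
\bibitem{CL} D. Conlon and J. Lee, On the extremal number of subdivisions, arXiv:1807.05008.
\bibitem{E} P. Erd\H{o}s, On the combinatorial problems which I would most like to see solved, \emph{Combinatorica} 1 (1981), 25--42.
\bibitem{F} Z. F\"uredi, On a Tur\'an type problem of Erd\H{o}s, \emph{Combinatorica} 11 (1991), 75--79.
\bibitem{J} O. Janzer, The extremal number of the subdivisions of the complete bipartite graph, \emph{SIAM J. Discrete Math.} 34 (2020), 241--250.
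\bibitem{JJM} T. Jiang, Z. Jiang and J. Ma, Negligible obstructions and Tur\'an exponents, arXiv:2007.02975.
\bibitem{JLY} T. Jiang, S. Longbrake and L. Yepremyan, Rational exponents near $3/2$, arXiv:2607.19607.
\bibitem{JQ} T. Jiang and Y. Qiu, Many Tur\'an exponents via subdivisions, arXiv:1908.02385.
\bibitem{KKL} D. Y. Kang, J. Kim and H. Liu, On the rational Tur\'an exponents conjecture, arXiv:1811.06916.
\bibitem{LD} C. Liu and J. Dai, A leaf condition for the Bukh--Conlon conjecture, arXiv:2612.34985.
\end{thebibliography}
\end{document}
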